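\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title[Shifted convolution sums without Deligne's theorem]{Shifted convolution sums for $GL(3)\times GL(2)$\\ without Deligne's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_1(1,m)$ and $\lambda_2(m)$ be the coefficients of Hecke cusp forms for $SL(3,\mathbb Z)$ and $SL(2,\mathbb Z)$. We give a short proof that
$$
\sum_{m=1}^\infty\lambda_1(1,m)\lambda_2(m+h)V\left(\frac mX\right)\ll X^{1-\frac1{22}+\varepsilon}
$$
for $0\le h\ll X^{1+\varepsilon}$, using no estimate for character sums beyond Weil's in one variable. This contains Munshi's theorem with its corrected saving $\frac1{26}$, and matches Xi's record. The saving $\frac1{20}$ originally announced by Munshi rests on an incorrect lemma, and we do not obtain it for $h\neq0$.
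\end{abstract}

\subjclass{11F66, 11M41}
\keywords{Maass forms, shifted convolution sum, circle method}

\maketitle

\section{Introduction}

The shifted convolution problem, which for $GL(2)$ goes back to Selberg \cite{Se}, asks for cancellation when the coefficients of two automorphic forms are multiplied at arguments a fixed distance apart. We study
$$
D_h(X)=\sum_{m=1}^\infty\lambda_1(1,m)\lambda_2(m+h)V\left(\frac mX\right).
$$
Here $\lambda_1$ denotes the normalized coefficients of a Hecke--Maass cusp form $\pi_1$ for $SL(3,\mathbb Z)$, and $\lambda_2$ those of a holomorphic or Maass Hecke cusp form $\pi_2$ for $SL(2,\mathbb Z)$. The weight $V$ is smooth and supported in $[1,2]$. The trivial bound is $X^{1+\varepsilon}$.

Following Pitt's work \cite{P} on the ternary divisor function, Munshi \cite{Mu} found the first power saving for $D_h(X)$. His preprint states the bound $X^{1-1/20+\varepsilon}$, but its Lemma 11 is incorrect (see Remark~\ref{error}). Xi \cite{X} pointed out that the repaired argument gives $X^{1-1/26+\varepsilon}$, and the theorem is quoted in this form in \cite{HL}, \cite{L}. Xi also improved the saving to $\frac1{22}$, which remains the best that we know of. We reach the same bound by simpler means.

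\begin{theorem}\label{main}
For $0\le h\ll X^{1+\varepsilon}$ we have
$$
D_h(X)\ll_{\pi_1,\pi_2,V,\varepsilon}X^{1-\frac1{22}+O(\varepsilon)},
$$
where the constant in the exponent is absolute.
\end{theorem}

This is stronger than Munshi's theorem as corrected, but \emph{it falls short of the saving $\frac1{20}$ as first stated}. We know of no valid proof of that statement for $h\ne0$.

Our starting point is Munshi's: Jutila's circle method with moduli $q=q_1q_2$, and then Voronoi summation. From there \cite{Mu} and \cite{X} complete the dual $GL(3)$ sum, and need square-root cancellation in a three-dimensional character sum. Munshi takes this from \cite{BS}, and also uses \cite{AS}. Xi works with $\ell$-adic sheaves.

We instead remove the character sum modulo $q_2$ altogether by Cauchy's inequality, as in the $q$-analogue of van der Corput's method \cite{HB}. It leaves behind a condition $q_2\mid k$ on a difference $k$. The new point is that the \emph{average over $q_2$} now supplies the saving, simply because $k\neq0$ has only boundedly many large prime factors. No Poisson summation follows, and no correlation of character sums has to be estimated. This argument is Lemma~\ref{key}.

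\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. A star restricts a sum to invertible classes, $\bar a$ is the inverse of such a class, and $S(a,b;q)$ is the Kloosterman sum. We take $\varepsilon$ small and $X$ large. The notation $A\lesssim B$ means $A\ll X^{C\varepsilon}B$ with $C$ absolute. Implied constants may depend on $\pi_1,\pi_2,V,\varepsilon$.

\section{Preliminaries}

\subsection{Forms for $SL(3,\mathbb Z)$}

We use the Voronoi formula of Miller and Schmid \cite{MS}; see also \cite{GL}.

\begin{lemma}\label{vor3}
For $(a,q)=1$ we have
$$
\sum_{m\ge1}\lambda_1(1,m)e_q(am)V\left(\frac mX\right)
=q\sum_\pm\sum_{d\mid q}\sum_{m\ge1}\frac{\lambda_1(m,d)}{dm}S(\bar a,\pm m;q/d)\,G_\pm\left(\frac{d^2mX}{q^3}\right),
$$
where $G_\pm(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\gamma_\pm(s)\tilde V(-s)\,ds$ for any $\sigma\ge-\frac12$. Here $\tilde V$ is the Mellin transform. The functions $\gamma_\pm$ depend only on $\pi_1$, and in $\mathrm{Re}(s)\ge-\frac12$ they are holomorphic and of polynomial growth in vertical strips.
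\end{lemma}

The $\gamma_\pm$ are sums of quotients of gamma functions, and their holomorphy in this half-plane is the Jacquet--Shalika bound for the Langlands parameters. Taking $\sigma=A>0$ and $\sigma=-\frac12$ we get
\begin{equation}\label{G}
G_\pm(y)\ll_Ay^{-A},\qquad G_\pm(y)=\sqrt y\int_{\mathbb R}y^{it}g_\pm(t)\,dt,
\end{equation}
with fixed integrable functions $g_\pm$.

We have $\lambda_1(m,1)=\overline{\lambda_1(1,m)}$. For a prime $p$ there is the Hecke relation $\lambda_1(m,p)=\lambda_1(m,1)\lambda_1(1,p)-\lambda_1(m/p,1)$, the last term being present only if $p\mid m$. So the Rankin--Selberg bound $\sum_{m\le x}|\lambda_1(1,m)|^2\ll x^{1+\varepsilon}$ gives
\begin{equation}\label{rs}
\sum_{m\le x}\frac{|\lambda_1(m,1)|^2}m\ll x^\varepsilon,\qquad
\sum_{p\le y}\sum_{m\le x}\frac{|\lambda_1(m,p)|^2}m\ll y(xy)^\varepsilon.
\end{equation}
These facts can be found in \cite{G}.

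\subsection{Forms for $SL(2,\mathbb Z)$}

Fix a smooth function $W$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. The next lemma is \cite[Theorem A.4]{KMV}, with the two dual sums written as one. The decay of $H$ comes from the usual integration by parts in the Bessel transforms.

\begin{lemma}\label{vor2}
There is a function $H$, depending only on $\pi_2$ and $W$, with $H(y)\ll_A|y|^{-A}$ for every $A\ge\frac12$, such that for $(a,q)=1$ and $Y>0$,
$$
\sum_{n\ge1}\lambda_2(n)e_q(-an)W\left(\frac nY\right)=\frac Yq\sum_{n\ne0}\lambda_2(|n|)e_q(n\bar a)H\left(\frac{nY}{q^2}\right).
$$
\end{lemma}

We also need the Rankin--Selberg bound $\sum_{n\le x}|\lambda_2(n)|^2\ll x$, and Wilton's bound
\begin{equation}\label{wilton}
\sum_{n\ge1}\lambda_2(n)e(n\theta)W\left(\frac nY\right)\ll Y^{\frac12+\varepsilon},
\end{equation}
which is uniform in $\theta\in\mathbb R$ (see \cite[Theorem 5.3]{I1}, \cite[Theorem 8.1]{I2}).

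\subsection{Weil's bounds}

Let $p$ be an odd prime not dividing $a$, and let $\Delta\in\mathbb F_p[x]$ have degree at most $4$ and a simple root. Then (see \cite[Chapter 11]{IK})
\begin{equation}\label{weil}
|S(a,b;p)|\le2\sqrt p,\qquad\Big|\sum_{x\bmod p}\Big(\frac{\Delta(x)}p\Big)\Big|\le3\sqrt p.
\end{equation}

\subsection{The zero shift}

Put $F(z)=1-\lambda_1(1,p)z+\lambda_1(p,1)z^2-z^3$ and write $\lambda_2(p)=\xi+\xi^{-1}$. The Hecke relations say that $\sum_k\lambda_1(1,p^k)z^k=1/F(z)$ and $\lambda_2(p^k)=(\xi^{k+1}-\xi^{-k-1})/(\xi-\xi^{-1})$, with a limit understood if $\xi=\pm1$. Hence
$$
\sum_{k\ge0}\lambda_1(1,p^k)\lambda_2(p^k)z^k
=\frac{\xi F(z/\xi)-\xi^{-1}F(\xi z)}{(\xi-\xi^{-1})F(\xi z)F(z/\xi)}
=\frac{1-\lambda_1(p,1)z^2+\lambda_2(p)z^3}{F(\xi z)F(z/\xi)},
$$
and therefore
$$
\sum_{m\ge1}\frac{\lambda_1(1,m)\lambda_2(m)}{m^s}=L(s,\pi_1\times\pi_2)\prod_p\left(1-\frac{\lambda_1(p,1)}{p^{2s}}+\frac{\lambda_2(p)}{p^{3s}}\right).
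$$
By the mean square bounds above, the product converges absolutely for $\mathrm{Re}(s)>\frac12$. The $L$-function is entire and of polynomial growth in vertical strips \cite[Chapter 12]{G}. Mellin inversion gives $D_0(X)\ll X^{1/2+\varepsilon}$. In what follows $h\ge1$.

\section{Applying the circle method}

\subsection{The moduli}

Put $Y=X+h$, so that $X\le Y\lesssim X$, and
$$
R=X^{\frac1{11}},\qquad Q_1=R^2,\qquad Q_2=R^4,\qquad Q=Q_1Q_2=R^6.
$$
Our goal is $D_h(X)\lesssim XR^{-1/2}$. Let $\mathcal Q_i$ be the set of primes in $[Q_i,2Q_i]$ not dividing $h$, and let $\mathcal Q=\mathcal Q_1\mathcal Q_2$. From now on $q=q_1q_2$ runs over $\mathcal Q$, with $q_i\in\mathcal Q_i$. We will repeatedly use the following fact:
\begin{equation}\label{div}
\text{an integer $k$ with $0<|k|\le X^2$ has $O(1)$ divisors in $\mathcal Q_1\cup\mathcal Q_2$.}
\end{equation}
In particular $L:=\sum_q\phi(q)\gg Q^2(\log X)^{-2}$.

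\subsection{The approximation}

Let
$$
S_1(\theta)=\sum_m\lambda_1(1,m)e(m\theta)V\left(\frac mX\right),\qquad
S_2(\theta)=\sum_n\lambda_2(n)e(-n\theta)W\left(\frac nY\right),
$$
and
$$
\tilde D_h(X)=\frac1L\sum_q\ \sumstar_{a\bmod q}e_q(ah)S_1(a/q)S_2(a/q).
$$
The following is a discrete form of Jutila's circle method \cite{J}; compare \cite{L}.

\begin{lemma}\label{circle}
We have $D_h(X)-\tilde D_h(X)\lesssim XR^{-1/2}$.
\end{lemma}

\begin{proof}
Write $e(h\theta)S_1(\theta)S_2(\theta)=\sum_{|k|\le3Y}f_ke(k\theta)$. Then $f_0=D_h(X)$. By Parseval, \eqref{wilton} and Rankin--Selberg, $\sum_k|f_k|^2\lesssim X^2$. In terms of Ramanujan sums,
$$
\tilde D_h(X)=f_0+\frac1L\sum_{k\ne0}f_k\sum_{q_1}c_{q_1}(k)\sum_{q_2}c_{q_2}(k).
$$
For a prime $p$ we have $c_p(k)=p-1$ if $p\mid k$, and $c_p(k)=-1$ otherwise. So the sum over $q_i$ is $O(Q_i)$ by \eqref{div}. Cauchy's inequality now bounds the terms with $k\ne0$ by $\lesssim X^{3/2}/Q=XR^{-1/2}$.
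\end{proof}

\section{Estimation of $\tilde D_h(X)$}

\subsection{The dual sum}

The dual variables will have lengths
$$
M=\lceil R^7X^\varepsilon\rceil,\qquad N=\lceil RX^\varepsilon\rceil.
$$
Note that $2N<Q_1$ and $Q\le M<Q_2^2$. For any modulus $r$ and $(c,r)=1$ define
$$
K_r^c(m,n)=\frac1r\ \sumstar_{a\bmod r}\ \sumstar_{x\bmod r}e_r\big(c(ha+n\bar a+\bar a\bar x+mx)\big),
$$
and put $K_r=K_r^1$. Summing first over $x$, or first over $a$, we find that
\begin{equation}\label{two}
qK_q(m,n)=\sumstar_{a\bmod q}e_q(ha+n\bar a)S(\bar a,m;q)=\sumstar_{x\bmod q}S(h,n+\bar x;q)e_q(mx).
\end{equation}
The Chinese remainder theorem gives
\begin{equation}\label{crt}
K_q(m,n)=K_{q_1}^{\bar q_2}(m,n)\,K_{q_2}^{\bar q_1}(m,n).
\end{equation}
We shall reduce the problem to sequences of the form
\begin{equation}\label{B}
B(m)=Q^{-\frac32}\sum_q\sum_{|n|\le N}\beta_{q,n}K_q(m,n),\qquad\text{where }\sum_{|n|\le N}|\beta_{q,n}|^2\le1\text{ for each }q.
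\end{equation}

\begin{lemma}\label{dual}
With the supremum taken over all sequences \eqref{B}, we have
$$
\tilde D_h(X)\lesssim X\sup_B\Big(\sum_{|m|\le M}|B(m)|^2\Big)^{\frac12}+\frac XR.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{vor3} and \eqref{G}, $S_1(a/q)=\sum_{d\mid q}T_d(a,q)+O(X^{-10})$, where
$$
T_d(a,q)=\sqrt{\frac Xq}\sum_\pm\int_{\mathbb R}g_\pm(t)\sum_{1\le m\le M/d^2}\frac{\lambda_1(m,d)}{\sqrt m}\left(\frac{d^2mX}{q^3}\right)^{it}S(\bar a,\pm m;q/d)\,dt.
$$
Since $M<Q_2^2$, only $d=1$ and $d=q_1$ occur.

For $d=q_1$ we have $m\le M/Q_1^2<q_2$. Two applications of Parseval show that, for any numbers $z_m$,
$$
\sum_{b\bmod q_2}\Big|\sum_{1\le m<q_2}z_mS(b,\pm m;q_2)\Big|^2\le q_2^2\sum_m|z_m|^2.
$$
Together with \eqref{rs} this yields
$$
\sum_q\ \sumstar_{a\bmod q}|T_{q_1}(a,q)|^2\ll XQ_2\sum_q\sum_{m\le M}\frac{|\lambda_1(m,q_1)|^2}m\lesssim XQ_2Q.
$$
By Cauchy's inequality and \eqref{wilton}, these terms contribute $\lesssim X(Q_2Q/L)^{1/2}\lesssim X/R$ to $\tilde D_h(X)$.

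For $d=1$ we also apply Lemma~\ref{vor2}. It gives
$$
S_2(a/q)=\sqrt Y\sum_{0<|n|\le N}b_{q,n}e_q(n\bar a)+O(X^{-10}),\qquad b_{q,n}\ll\frac{|\lambda_2(|n|)|}{\sqrt{|n|}},
$$
so that $\sum_n|b_{q,n}|^2\lesssim1$. By \eqref{two} the contribution of $d=1$ is, up to $O(1)$,
$$
\frac{\sqrt{XY}}L\sum_\pm\int_{\mathbb R}g_\pm(t)\sum_{1\le m\le M}\frac{\lambda_1(m,1)}{\sqrt m}(mX)^{it}\sum_q\sum_{0<|n|\le N}q^{\frac12-3it}b_{q,n}K_q(\pm m,n)\,dt.
$$
For each $t$, the sum over $q$ and $n$ equals $\kappa B(\pm m)$, with $B$ as in \eqref{B} and a constant $\kappa\lesssim Q^2$. Cauchy's inequality in $m$ and \eqref{rs} finish the proof.
\end{proof}

\subsection{The character sums}

Two mean square bounds will be enough. The first is a special case of an operator norm bound of Hu and L\"u \cite[Section 2]{HL}. For the second we average over the additive character and count points on fibres, in the manner of Hooley \cite{H}.

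\begin{lemma}\label{char}
Let $p\nmid2h$ be a prime.
\begin{itemize}
\item[(i)] For $p\nmid c$, the matrix $(K_p^c(m,n))_{m,n\bmod p}$ has operator norm at most $\sqrt p$.
\item[(ii)] For all $m$ and $n$ we have $\sum_{c=1}^{p-1}|K_p^c(m,n)|^2\ll p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given numbers $z_n$, put $Z(b)=\sum_{n\bmod p}z_ne_p(cnb)$. Applying Parseval three times,
\begin{align*}
\sum_{m\bmod p}\Big|\sum_{n\bmod p}z_nK_p^c(m,n)\Big|^2
&=\frac1p\ \sumstar_{x\bmod p}\Big|\ \sumstar_{a\bmod p}e_p(cha)Z(\bar a)e_p(c\bar a\bar x)\Big|^2\\
&\le\sumstar_{a\bmod p}|Z(\bar a)|^2\le p\sum_{n\bmod p}|z_n|^2.
\end{align*}

(ii) Let $\nu(v)$ count the pairs $a,x\in\mathbb F_p^\times$ with $ha+n\bar a+\bar a\bar x+mx=v$. For fixed $x$ this is the quadratic equation $ha^2+(mx-v)a+n+\bar x=0$, which has the root $a=0$ for at most one $x$. Its discriminant, multiplied by $x^2$, is
$$
\Delta(x)=x^2(mx-v)^2-4hnx^2-4hx.
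$$
This polynomial has a simple root at $0$. So \eqref{weil} gives $\nu(v)=p+O(\sqrt p)$ for every $v$. For $p\nmid c$ we have $pK_p^c(m,n)=\sum_v(\nu(v)-p)e_p(cv)$. By Parseval, the sum in (ii) is at most $p^{-1}\sum_v(\nu(v)-p)^2\ll p$.
\end{proof}

\section{Estimation of $\tilde D_h(X)$: the mean square}

The remaining estimate involves no automorphic forms.

\begin{lemma}\label{key}
Every sequence of the form \eqref{B} satisfies
$$
\sum_{|m|\le M}|B(m)|^2\ll\frac N{Q_1}+\left(\frac{MN}{QQ_2}\right)^{\frac12}.
$$
\end{lemma}

The proof occupies the next three subsections. Put
$$
w(m)=\max\left(0,1-\frac{|m|}{2M}\right),\qquad E=\sum_mw(m)|B(m)|^2,\qquad\alpha_m=w(m)\overline{B(m)}.
$$
Since $w(m)\ge\frac12$ for $|m|\le M$, it is enough to bound $E$, and we may assume that $E\ge N/Q_1$. Note that
$$
E=\sum_m\alpha_mB(m),\qquad\sum_m|\alpha_m|^2\le E.
$$

\subsection{Autocorrelations}

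Let $\Phi(\theta)=\sum_mw(m)e(m\theta)$ be the Fej\'er kernel, so that $0\le\Phi(\theta)\ll M(1+M\|\theta\|)^{-2}$. As $(h,q)=1$, Weil's bound gives $\sum_n\beta_{q,n}S(h,n+\bar x;q)\ll\sqrt{NQ}$. Hence the second formula in \eqref{two} shows that, for all real $\theta$,
$$
\sum_m\alpha_me(m\theta)\ll\frac{\sqrt N}{Q^2}\sum_q\ \sumstar_{x\bmod q}\Phi\left(\frac xq-\theta\right)\ll\sqrt N.
$$
For the last step, note that the fractions $x/q$ are $(4Q)^{-2}$-spaced modulo $1$, so an interval of length $1/M$ contains $O(Q^2/M)$ of them. With $\rho(j)=\sum_m\alpha_m\overline{\alpha_{m+j}}$ it follows that
$$
\sum_j|\rho(j)|^2=\int_0^1\Big|\sum_m\alpha_me(m\theta)\Big|^4d\theta\ll NE.
$$

Next split the autocorrelations into residue classes, by setting
$$
C_{q_1}(u,k)=\sum_{m\equiv u\bmod q_1}\alpha_m\overline{\alpha_{m+k}}.
$$
Expanding the square and summing over $k$ first gives the identity
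$$
\sum_{k\in\mathbb Z}\ \sum_{u\bmod q_1}|C_{q_1}(u,k)|^2=\sum_{j\equiv0\bmod q_1}|\rho(j)|^2.
$$
We sum this over $q_1$, using $\rho(0)\le E$ for $j=0$ and \eqref{div} for $0<|j|<4M$. The result is
\begin{equation}\label{C}
\sum_{q_1}\sum_{k\in\mathbb Z}\ \sum_{u\bmod q_1}|C_{q_1}(u,k)|^2\ll Q_1E^2+NE\ll Q_1E^2.
\end{equation}

\subsection{Applying Cauchy}

By \eqref{crt},
$$
E=Q^{-\frac32}\sum_q\sum_{|n|\le N}\ \sum_{v\bmod q_2}\beta_{q,n}K_{q_2}^{\bar q_1}(v,n)\sum_{m\equiv v\bmod q_2}\alpha_mK_{q_1}^{\bar q_2}(m,n).
$$
Lemma~\ref{char}(i) gives $\sum_{q,n,v}|\beta_{q,n}K_{q_2}^{\bar q_1}(v,n)|^2\ll QQ_2$. We apply Cauchy's inequality in $(q,n,v)$ and open the square, to get
\begin{equation}\label{cauchy}
E^2\ll\frac1{QQ_1}\sum_q\sum_{\substack{|k|<4M\\q_2\mid k}}\ \sum_{u\bmod q_1}C_{q_1}(u,k)P_q(u,u+k),
\end{equation}
where $P_q$ is the $q_1\times q_1$ matrix
$$
P_q(u,u')=\sum_{|n|\le N}K_{q_1}^{\bar q_2}(u,n)\overline{K_{q_1}^{\bar q_2}(u',n)}.
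$$
Its rank is at most $2N+1$. The integers $|n|\le N$ are distinct modulo $q_1$, so its operator norm is at most $q_1$ by Lemma~\ref{char}(i). Therefore
\begin{equation}\label{P}
\sum_{u,u'\bmod q_1}|P_q(u,u')|^2\ll NQ_1^2.
\end{equation}

\subsection{The diagonal and the off-diagonal}

The interval $[Q_2,2Q_2]$ meets each class modulo $q_1$ in $O(Q_2/Q_1)$ integers. So Lemma~\ref{char}(ii) gives $\sum_{q_2}P_q(u,u)\ll NQ_2$ for all $q_1$ and $u$. The numbers $C_{q_1}(u,0)$ are nonnegative and their sum over $u$ is at most $E$. Hence the terms with $k=0$ contribute $O(QNE)$ to the triple sum in \eqref{cauchy}.

To the terms with $k\ne0$ we apply Cauchy's inequality in all the variables. By \eqref{div}, each such $k$ occurs for only $O(1)$ primes $q_2$. Since $C_{q_1}(u,k)$ does not depend on $q_2$, the bound \eqref{C} gives
$$
\sum_q\sum_{\substack{0<|k|<4M\\q_2\mid k}}\ \sum_{u\bmod q_1}|C_{q_1}(u,k)|^2\ll Q_1E^2.
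$$
Thus the sum over $q_2$ has cost nothing. For fixed $q$, the integers $k$ cover each class modulo $q_1$ at most $O(M/Q)$ times, so \eqref{P} gives
$$
\sum_q\sum_{\substack{0<|k|<4M\\q_2\mid k}}\ \sum_{u\bmod q_1}|P_q(u,u+k)|^2\ll MNQ_1^2.
$$
Inserting these bounds in \eqref{cauchy}, we obtain
$$
E^2\ll\frac{QNE+(MNQ_1^3)^{\frac12}E}{QQ_1}=E\left(\frac N{Q_1}+\left(\frac{MN}{QQ_2}\right)^{\frac12}\right).
$$
This proves Lemma~\ref{key}.

\subsection{Conclusion of the proof}

With our parameters both terms in Lemma~\ref{key} are $\lesssim R^{-1}$. Lemma~\ref{dual} gives $\tilde D_h(X)\lesssim XR^{-1/2}$, and then Lemma~\ref{circle} gives
$$
D_h(X)\lesssim XR^{-\frac12}=X^{1-\frac1{22}}.
$$
Theorem~\ref{main} follows.

\begin{remark}\label{error}
The error in \cite{Mu} can be checked directly. We use the numbering of the arXiv version. At the zero frequency, Lemma 11 there asserts that
$$
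\sum_{m\bmod q_1^2q_2}|qK_q(m,n)|^2\ll q^3.
$$
However, for an odd prime $p\nmid ch$, Parseval and \eqref{weil} give
$$
\sum_{m\bmod p}|K_p^c(m,n)|^2=p-1-\frac{|S(ch,cn;p)|^2}p\ge p-5.
$$
So by \eqref{crt} the sum in question is $\gg q_1q^3$. Restoring the factor $q_1$ changes the term $X^{2\delta}/Q_1$ in Lemma 12 of \cite{Mu} to $X^{2\delta}/\sqrt{Q_1}$. The optimal saving $\delta$ in that argument then drops from $\frac1{20}$ to $\frac1{26}$.
\end{remark}

\end{document}
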